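\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{reftheo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\title[Radial Strichartz estimates: a short proof]{A short proof of the
weighted Strichartz estimates for the radial Schr\"odinger equation on
noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global weighted Strichartz estimates of Banica and
Duyckaerts for radial solutions of the Schr\"odinger equation on rotationally
symmetric manifolds, endpoints included. The resolvent estimate behind them is
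proved for all energies at once, by scaling and the inequalities of Hardy and
Gronwall on the half-line. The only dispersive result that we quote concerns the
free equation on $\RR^n$. The potential is never differentiated, so no
repulsion assumption and no condition on the derivative of the curvature is
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the Cauchy problem
\begin{equation}\label{eq:M}
i\partial_t u+\Delta_M u=f,\qquad u(0)=u_0\in L^2(M),
\end{equation}
on a Riemannian manifold $M$ of dimension $n\geq 3$. Given a real number
$d\geq 3$, a couple $(p,q)$ is called \emph{$d$-admissible} if
$$\frac2p+\frac dq=\frac d2,\qquad 2\leq p\leq\infty .$$
For $M=\RR^n$ and $n$-admissible couples $(p_1,q_1)$, $(p_2,q_2)$, one has the
Strichartz estimates (see \cite{KT})
\begin{equation}\label{Str}
\|u\|_{L^{p_1}(\RR,L^{q_1}(M))}\leq
C\|u_0\|_{L^2(M)}+C\|f\|_{L^{p_2'}(\RR,L^{q_2'}(M))}.
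\end{equation}
On hyperbolic and Damek--Ricci spaces, radial solutions do better: they gain a
weight at infinity, and \eqref{Str} holds for more couples \cite{Ba,Pi,BCS}.
Banica and Duyckaerts \cite{BD} showed that such gains also occur on a large
class of \textbf{rotationally symmetric manifolds}. By this we mean $\RR^n$ with
the metric $dr^2+\phi^2(r)\,d\theta^2$, where $r=|x|$, $d\theta^2$ is the round
metric of $\mathbb{S}^{n-1}$, and $\phi$ is smooth, odd, positive for $r>0$,
with $\phi'(0)=1$. The volume density is $\phi^{n-1}$ and the radial sectional
curvature is $sec^{rad}_r=-\phi''/\phi$.

Our purpose is to give a simpler proof of their main result,
\cite[Theorem 1]{BD}. We obtain it in the following slightly stronger form.

\begin{theo}\label{theo.main}
Let $M$ be rotationally symmetric, of dimension $n\geq3$. Suppose that, for some
positive constants $\delta_0$, $m$, $c_1$, $c_2$,
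\begin{gather}
\label{curv}
sec^{rad}_r\leq\Big(\frac1{2(n-1)}-\delta_0\Big)\frac1{r^2}
\qquad\text{for }r>0,\\
\label{growth}
\phi(r)\geq c_1r^m,\qquad r|\phi'(r)|+r^2|\phi''(r)|\leq c_2r^m
\qquad\text{for }r\geq1.
\end{gather}
Then, for any $n$-admissible couples $(p_1,q_1)$, $(p_2,q_2)$, the radial
solutions of \eqref{eq:M} satisfy
\begin{multline}\label{wStr}
\Big\|\Big(\frac\phi r\Big)^{\frac{n-1}2\left(1-\frac2{q_1}\right)}u
\Big\|_{L^{p_1}(\RR,L^{q_1}(M))}\\
\leq C\|u_0\|_{L^2(M)}
+C\Big\|\Big(\frac r\phi\Big)^{\frac{n-1}2\left(1-\frac2{q_2}\right)}f
\Big\|_{L^{p_2'}(\RR,L^{q_2'}(M))}.
\end{multline}
If $m>1$ and $N=m(n-1)+1$, they also satisfy \eqref{Str} for every $d\in[n,N]$
and all $d$-admissible couples.
\end{theo}

Throughout, solutions are defined by Duhamel's formula, with a source in
$L^1_{\loc}(\RR,L^2)$. The estimates extend by density to all radial sources for
which the right-hand side is finite.

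\begin{remark}
The statement in \cite{BD} has $d\in(n,N)$, $m>\frac1{n-1}$, and the hypothesis
$\phi=Ar^m+o_3(r^m)$, $A>0$, which involves three derivatives of $\phi$ and
implies \eqref{growth}. Here we take the remainder to be $o(r^m)$, as the proof
in \cite{BD} does. (The definition of $o_3$ printed there asks only for
$O$-bounds. Taken literally, it would admit $M=\RR^n$ with any $m>1$, for which
the last assertion fails by scaling.)
\end{remark}

As in \cite{Pi,BD}, a change of unknown function turns the radial problem
\eqref{eq:M} into
\begin{equation}\label{eq:V}\tag{$S_V$}
i\partial_t v+\Delta v-Vv=g,\qquad v(0)=v_0\in L^2(\RR^n).
\end{equation}
Both assertions of Theorem \ref{theo.main} will come from one family of
estimates for this equation. Let us call $(p,q)\in[2,\infty]^2$ \emph{allowed}
if
$$\gamma=\gamma(p,q):=\frac2p+\frac nq-\frac n2\geq0,$$
and put in this case
$$\|v\|_{S(p,q)}=\|r^{-\gamma}v\|_{L^p(\RR,L^q(\RR^n))},\qquad
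\|g\|_{S'(p,q)}=\|r^{\gamma}g\|_{L^{p'}(\RR,L^{q'}(\RR^n))}.$$
A $d$-admissible couple with $d\geq n$ is allowed, with
$\gamma=(d-n)(\frac12-\frac1q)$. So is $(2,2)$, with $\gamma=1$.

\begin{theo}\label{theo.pot}
Let $n\geq3$ and let $V\in L^\infty(\RR^n)$ be real and radial. Suppose that,
for some positive constants $\delta$ and $K$,
\begin{equation}\label{H}\tag{H}
\delta\leq\Big(\frac n2-1\Big)^2+r^2V\leq K .
\end{equation}
Then, for any allowed couples $(p_1,q_1)$, $(p_2,q_2)$, the radial solutions of
\eqref{eq:V} satisfy
\begin{equation}\label{StrV}
\|v\|_{S(p_1,q_1)}\leq C\|v_0\|_{L^2}+C\|g\|_{S'(p_2,q_2)}.
\end{equation}
\end{theo}

The difficulty in such a result is to bound the weighted resolvent of
$-\Delta+V$ uniformly in the spectral parameter $z$. Burq, Planchon, Stalker and
Tahvildar-Zadeh \cite{BPST} did this by multipliers, under a repulsion
assumption on $\partial_r(rV)$. Bouclet and Mizutani \cite{BM} allow more
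singular potentials and keep an assumption of this kind; see also \cite{DZ} for
radial resolvent estimates on rotationally symmetric manifolds. The hypotheses
of \cite{BD} give repulsion only for large $r$. The proof there distinguishes
four ranges of $\re z$. It uses the absence of positive eigenvalues, the
Agmon--Kato--Kuroda theorem, the high energy bound for the free resolvent and,
near zero, the theorem of \cite{BPST} for an auxiliary potential together with a
compactness argument.

We need none of these. Condition \eqref{H} is invariant under dilations, so it
is enough to treat $|z|=1$, provided that the constant depends only on $\delta$
and $K$. For radial functions this is a question about an ordinary differential
equation, and each half of \eqref{H} settles one part of the half-line. Away
from the origin the potential is integrable, and Gronwall's inequality applies.
Near the origin $z$ is negligible compared with $\delta/r^2$, and Hardy's
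inequality applies.

The tools are not new. Differential inequalities for an energy in the variable
$r$ go back at least to Kato \cite{Ka59}. The arguments closest to ours are the
resolvent estimates on the line of Burq and Planchon \cite{BP}, who use
Gronwall's inequality and note the reduction to unit energy by scaling, and of
Datchev and Shapiro \cite{DS}, for integrable potentials at positive energy. The
passage from the resolvent to space-time $L^2$ bounds is due to Kato
\cite{Ka66}, and the passage from these to Strichartz estimates to Rodnianski
and Schlag \cite{RS} and, at the endpoint, to \cite{BPST}. We use the latter in
the form given in \cite{BM}, where Duhamel's formula is applied twice. Trading a
weight for $d$-admissible estimates through H\"older's inequality comes from
\cite{BCS}. What we add is Proposition \ref{prop.res}: combined with Hardy's
inequality, the one-dimensional argument gives the critical weight $1/r$ at all
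energies.

\begin{remark}
It is asked in \cite{BD} whether repulsion at infinity is necessary for
potentials of order $1/r^2$. Theorem \ref{theo.pot} shows that it is not in the
radial case, which is the one that arises from \eqref{eq:M}. The auxiliary
result \cite[Theorem 2]{BD} assumes repulsion, but also covers nonradial
solutions and a gain of half a derivative. We neither use nor reprove it.
\end{remark}

In \S\ref{sec.manif} we deduce Theorem \ref{theo.main} from Theorem
\ref{theo.pot}, which is proved in \S\ref{sec.pot}. The results that we quote
are stated in \S\ref{sub.known}.

\section{Gains on manifolds}\label{sec.manif}

In this section we take Theorem \ref{theo.pot} for granted.

\subsection{Reduction to the Euclidean space}
Put $\tau=\phi^{\frac{n-1}2}$, and let $\rho_d=\phi^{n-1}/r^{d-1}$ be the ratio
of the volume density of $M$ to the Euclidean one in dimension $d$.

\begin{prop}\label{prop.manif}
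Let $M$ be rotationally symmetric, of dimension $n\geq3$. Suppose that, for some
$c_0\in\RR$ and $\delta,K>0$,
\begin{equation}\label{Htau}
\delta\leq\frac14+r^2\Big(\frac{\tau''}\tau-c_0\Big)\leq K
\qquad\text{for }r>0.
\end{equation}
Then, for every $d\geq n$ and all $d$-admissible couples $(p_j,q_j)$, the radial
solutions of \eqref{eq:M} satisfy
\begin{equation}\label{dStr}
\Big\|\rho_d^{\frac12-\frac1{q_1}}u\Big\|_{L^{p_1}(\RR,L^{q_1}(M))}
\leq C\|u_0\|_{L^2(M)}
+C\Big\|\rho_d^{\frac1{q_2}-\frac12}f\Big\|_{L^{p_2'}(\RR,L^{q_2'}(M))}.
\end{equation}
\end{prop}

\begin{proof}
The function $\omega=(\phi/r)^{\frac{n-1}2}$ is smooth and positive on $\RR^n$,
and the measure of $M$ is $\omega^2dx$. For radial $u$ we have
$\Delta_Mu=u''+2\frac{\tau'}\tau u'=\Delta u+2\frac{\omega'}\omega u'$, and
therefore
$$\omega\,\Delta_Mu=\Big(\Delta-\frac{\Delta\omega}\omega\Big)(\omega u),
\qquad
\frac{\Delta\omega}\omega=\frac{\tau''}\tau-\frac{(n-1)(n-3)}{4r^2}.$$
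Let $V=\Delta\omega/\omega-c_0$. Since
$\frac{(n-1)(n-3)}4=(\frac n2-1)^2-\frac14$, condition \eqref{Htau} is exactly
\eqref{H}. In particular $V$, which is smooth, is bounded. The unitary map
$u\mapsto\omega u$ preserves the radial test functions, which form a core for
the radial parts of $\Delta_M$ and of $\Delta-V$. Hence $v=e^{ic_0t}\omega u$
solves \eqref{eq:V} with $v_0=\omega u_0$ and $g=e^{ic_0t}\omega f$.

Finally $\rho_d=\omega^2r^{n-d}$, so that for $1\leq q<\infty$ and any function
$F$,
$$\big\|\rho_d^{\frac12-\frac1q}F\big\|_{L^q(M)}
=\big\|r^{-(d-n)(\frac12-\frac1q)}\omega F\big\|_{L^q(\RR^n)}.$$
Taking $q=q_1$, $2$ and $q_2'$, we see that \eqref{dStr} is \eqref{StrV}.
\end{proof}

\subsection{Global in time estimates}

\begin{proof}[Proof of Theorem \ref{theo.main}]
We check \eqref{Htau} with $c_0=0$, starting from
$$r^2\frac{\tau''}\tau=\frac{n-1}2\,\frac{r^2\phi''}\phi
+\frac{(n-1)(n-3)}4\Big(\frac{r\phi'}\phi\Big)^2 .$$
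By \eqref{curv}, this is at least $\frac{n-1}2\delta_0-\frac14$. It is bounded
on $(0,1]$ because $r/\phi$ is, and on $[1,\infty)$ by \eqref{growth}. Thus
\eqref{dStr} holds, and for $d=n$ it is \eqref{wStr}.

If $n\leq d\leq N$, then $\rho_d\gtrsim r^{n-d}\geq1$ for $r\leq1$, and
$\rho_d\gtrsim r^{N-d}\geq1$ for $r\geq1$. As $q_1,q_2\geq2$, both weights can
be dropped from \eqref{dStr}, and we get \eqref{Str}.
\end{proof}

\begin{remark}
The Strichartz estimates of \cite[Theorem 3]{BD}, for exponential growth, follow
as well. There $\phi=e^{\alpha r}(A+\eps(r))$, with $\alpha,A>0$ and
$\eps^{(j)}=O(r^{-1-j})$ at infinity for $j\leq3$, and the lower bound in
\eqref{Htau} is assumed with $c_0=\beta^2$, $\beta=\frac{n-1}2\alpha$. Writing
$\tau=e^{\beta r}\psi$, we find
$\tau''/\tau-\beta^2=(2\beta\psi'+\psi'')/\psi=O(r^{-2})$, which is the upper
bound. In this case $\rho_d$ is bounded from below for every $d\geq n$.
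\end{remark}

\section{The radial Schr\"odinger equation with a potential on
\texorpdfstring{$\RR^n$}{Rn}}\label{sec.pot}

This section contains the proof of Theorem \ref{theo.pot}.

\subsection{Known estimates without potential}\label{sub.known}
We use Hardy's inequality in two forms: $\|F/r\|_{L^2}\leq\frac2{n-2}\|\nabla
F\|_{L^2}$ for $F\in H^1(\RR^n)$, and
\begin{equation}\label{Hardy}
\int_0^a\frac{|w|^2}{r^2}\,dr\leq4\int_0^a|w'|^2\,dr,\qquad 0<a\leq\infty,
\end{equation}
for $w\in H^1(0,\infty)$ with $w(0)=0$. We also use H\"older's inequality in
Lorentz spaces \cite{ON},
\begin{equation}\label{ONeil}
\|FG\|_{L^{s_0,2}}\leq C\|F\|_{L^{s_1,\infty}}\|G\|_{L^{s_2,2}},\qquad
\frac1{s_0}=\frac1{s_1}+\frac1{s_2},\quad 1<s_j<\infty,
\end{equation}
and the free Strichartz estimates in the following form, which is
\cite[Theorem 10.1]{KT} with $B_0=L^2$ and $B_1=L^1$.

\begin{reftheo}[Keel--Tao]\label{theo.KT}
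Let $n\geq3$ and $V=0$. For any $n$-admissible couples $(p_1,s_1)$, $(p_2,s_2)$,
the solutions of \eqref{eq:V} satisfy
$$\|v\|_{L^{p_1}(\RR,L^{s_1,2})}\leq
C\|v_0\|_{L^2}+C\|g\|_{L^{p_2'}(\RR,L^{s_2',2})}.$$
\end{reftheo}

\begin{lemma}\label{lem.free}
If $V=0$, then \eqref{StrV} holds for all allowed couples.
\end{lemma}

\begin{proof}
Given an allowed couple $(p,q)$, let $(p,s)$ be $n$-admissible. Then
$\frac1q=\frac1s+\frac\gamma n$ and $0\leq\gamma\leq1$. Since $q\geq2$, we have
$L^{q,2}\subset L^q$ and $L^{q'}\subset L^{q',2}$. Using these embeddings and,
if $\gamma>0$, inequality \eqref{ONeil} with
$r^{-\gamma}\in L^{n/\gamma,\infty}$, we get
$$\|r^{-\gamma}F\|_{L^q}\leq C\|F\|_{L^{s,2}},\qquad
\|F\|_{L^{s',2}}\leq C\|r^{\gamma}F\|_{L^{q'}}.$$
It remains to apply Theorem \ref{theo.KT}.
\end{proof}

\subsection{Resolvent estimate on the half-line}
In this subsection $\|\cdot\|$ is the norm of $L^2((0,\infty),dr)$.

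\begin{prop}\label{prop.res}
Let $Q$ be a real measurable function on $(0,\infty)$ with
$0<\delta\leq\frac14+r^2Q\leq K$. Let $z\in\CC\setminus\{0\}$, and let
$w\in H^2_{\loc}(0,\infty)$ solve
\begin{equation}\label{ode}
-w''+Qw-zw=h,
\end{equation}
with $w$, $w'$, $w/r$ and $rh$ in $L^2(0,\infty)$. Then
$$\|w/r\|\leq C\|rh\|,$$
where $C$ depends only on $\delta$ and $K$.
\end{prop}

\begin{proof}
We may suppose that $\delta\leq\frac14\leq K$, so that $|Q|\leq K/r^2$. For
$\mu>0$, neither the hypotheses nor the conclusion change when $w$, $Q$, $h$,
$z$ are replaced by $w(\mu r)$, $\mu^2Q(\mu r)$, $\mu^2h(\mu r)$, $\mu^2z$. We
may thus suppose that $|z|=1$. Put
$$X=\|w/r\|,\qquad Y=\|rh\|,\qquad E(r)=|w'(r)|^2+|w(r)|^2 ,$$
and note that $E$ is integrable and $\int_0^\infty|hw|\leq XY$.

\medskip
\noindent\emph{Step 1: multiplication by $\overline w$.}
For $0<a\leq\infty$, let
$$I_a=\int_0^a\big(|w'|^2+Q|w|^2\big),\qquad J_a=\int_0^a|w|^2 .$$
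Since $w/r\in L^2$, we have $w(0)=0$. By \eqref{Hardy} and the lower bound on
$Q$,
\begin{equation}\label{coercive}
I_a\geq4\delta\int_0^a|w'|^2\geq\delta\int_0^a\frac{|w|^2}{r^2}.
\end{equation}
The functions $w'\overline w/r$ and $w'\overline w$ are integrable, so
$w'\overline w$ tends to $0$ along a sequence $r\to0$ and along a sequence
$r\to\infty$. Multiplying \eqref{ode} by $\overline w$ and integrating by parts,
we therefore obtain, with $I=I_\infty$ and $J=J_\infty$,
\begin{equation}\label{ibp}
|I_a-zJ_a|\leq XY+E(a)\quad(a<\infty),\qquad |I-zJ|\leq XY.
\end{equation}
As $I,J\geq0$ and $|z|=1$, we also have $|I-J|\leq|I-zJ|\leq XY$. We now write,
as in the inequality of Dunkl and Williams \cite{DW},
$$(1-z)J=(I-zJ)-(I-J),\qquad(1-z)I=(I-zJ)-z(I-J).$$
Both quantities have modulus at most $2XY$. By \eqref{coercive},
\begin{equation}\label{error}
|1-z|\int_0^\infty E\leq|1-z|\,\frac{I+J}{4\delta}\leq\frac{XY}\delta .
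\end{equation}

\medskip
\noindent\emph{Step 2: away from the origin.}
By \eqref{ode}, $E'=2\re\big[\big((Q+1-z)w-h\big)\overline{w'}\,\big]$. Since
$2|ww'|\leq E$ and $2|hw'|\leq r^2|h|^2+E/r^2$, this gives
$$E'+\frac{K+1}{r^2}E\geq-|1-z|E-r^2|h|^2 .$$
Multiply by the integrating factor $e^{-(K+1)/r}\leq1$ and integrate from $r$ to
infinity, along a sequence on which $E$ tends to $0$. In view of \eqref{error},
\begin{equation}\label{gronwall}
E(r)\leq e^{(K+1)/r}\Big(\frac{XY}\delta+Y^2\Big),\qquad r>0.
\end{equation}

\medskip
\noindent\emph{Step 3: near the origin, and conclusion.}
Take $a=\sqrt{\delta/2}$, so that $J_a\leq\frac\delta2\int_0^a|w|^2/r^2$. By
\eqref{coercive} and \eqref{ibp},
$$\frac\delta2\int_0^a\frac{|w|^2}{r^2}\leq I_a-J_a\leq XY+E(a).$$
Adding the integral over $(a,\infty)$ and using \eqref{gronwall}, we get
$$X^2\leq\frac2\delta\big(XY+E(a)\big)+\frac1a\sup_{r\geq a}E(r)
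\leq C(\delta,K)\,(XY+Y^2).$$
Since $X$ is finite, $X\leq CY$.
\end{proof}

\subsection{Proof of the weighted \texorpdfstring{$L^2$}{L2} estimate}
From now on $V$ is as in Theorem \ref{theo.pot}. We only need the case of zero
initial data.

\begin{lemma}\label{lem.smooth}
Let $G\in L^1_{\loc}(\RR,L^2)$ be radial, with $rG\in L^2(\RR,L^2)$. Then the
solution of $i\partial_ty+\Delta y-Vy=G$, $y(0)=0$, satisfies
$$\|y/r\|_{L^2(\RR,L^2)}\leq C\|rG\|_{L^2(\RR,L^2)}.$$
\end{lemma}

\begin{proof}
By time reversal, it is enough to estimate $y$ on $(0,T)$, uniformly in $T>0$.
For this we may suppose that $G$ vanishes for $t\notin(0,T)$. Then $y$ is
bounded in $L^2$ and vanishes for $t\leq0$. For $z=\lambda+i\eps$, $\eps>0$, let
$\hat y=\int_0^\infty e^{izt}y(t)\,dt$, and define $\hat G$ in the same way. The
functions $\hat y$, $\hat G$, $r\hat G$ are radial and in $L^2(\RR^n)$, and
$$(-\Delta+V-z)\hat y=-\hat G .$$
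In particular $\hat y\in H^2(\RR^n)$. The function $w=r^{\frac{n-1}2}\hat y$
solves \eqref{ode} with
$$Q=V+\frac{(n-1)(n-3)}{4r^2},\qquad h=-r^{\frac{n-1}2}\hat G,$$
and $w$, $w'$, $w/r$ are in $L^2(0,\infty)$ by Hardy's inequality on $\RR^n$. By
\eqref{H}, Proposition \ref{prop.res} applies, and
$\|\hat y/r\|_{L^2(\RR^n)}\leq C\|r\hat G\|_{L^2(\RR^n)}$ with $C$ independent
of $z$. We square and integrate in $\lambda$. Plancherel's theorem in time gives
$$\|e^{-\eps t}y/r\|_{L^2(\RR,L^2)}\leq C\|e^{-\eps t}rG\|_{L^2(\RR,L^2)},$$
and we let $\eps$ decrease to $0$.
\end{proof}

\subsection{Proof of the Strichartz estimates}
Let $v$ be a radial solution of \eqref{eq:V} with
$D:=\|v_0\|_{L^2}+\|g\|_{S'(p_2,q_2)}<\infty$. Write $v=U+y$, where $U$ is the
solution with the same $v_0$ and $g$ and no potential. It is radial and, by
Lemma \ref{lem.free} for $(p_1,q_1)$ and for $(2,2)$,
\begin{equation}\label{U}
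\|U\|_{S(p_1,q_1)}+\|U/r\|_{L^2(\RR,L^2)}\leq CD.
\end{equation}
The remainder $y$ vanishes at $t=0$, and its equation can be written in two
ways:
$$i\partial_ty+\Delta y-Vy=VU,\qquad i\partial_ty+\Delta y=V(U+y).$$
By \eqref{H}, $r|V|\leq C/r$. Lemma \ref{lem.smooth}, applied to the first form,
gives
$$\|y/r\|_{L^2(\RR,L^2)}\leq C\|rVU\|_{L^2(\RR,L^2)}\leq CD.$$
Lemma \ref{lem.free}, applied to the second form with the source in $S'(2,2)$,
then gives
$$\|y\|_{S(p_1,q_1)}\leq C\|rV(U+y)\|_{L^2(\RR,L^2)}\leq CD.$$
Together with \eqref{U}, this is \eqref{StrV}. Theorem \ref{theo.pot} is proved,
and with it Theorem \ref{theo.main}. \qed

\end{document}
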